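\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Klt complements and thresholds of points]{Klt complements and thresholds of points: short proofs of Chen's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

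\begin{abstract}
B.~Chen showed that the boundedness of klt complements is equivalent to a lower bound for the lc threshold of a point, and that both hold over bases of dimension at most two. We give short proofs of these results. Klt complements come from a single application of Bertini's theorem, and the surface bound, improved from $\epsilon^2/24$ to $\epsilon^2/9$, comes from one intersection number. An appendix gives a short proof of the theorem of Birkar on the base of a Fano type fibration on which the equivalence rests.
\end{abstract}

\maketitle

\section{Introduction}

Varieties are quasi-projective over $\C$, and boundaries may have real coefficients.

Complements go back to Shokurov's work on flips \cite{Sh92}. Birkar \cite{Bi19} proved that Fano type fibrations have lc complements of bounded index, and Shokurov predicted that they can be taken klt when the singularities are $\epsilon$-lc. To state this, let $d$ be a natural number and $0\leq\epsilon\leq 1$. By a \emph{$(d,\epsilon)$-fibration} $f:(X,B)\to Z$ we mean a contraction such that
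\begin{itemize}
\item $(X,B)$ is an $\epsilon$-lc pair with $\dim X\leq d$,
\item $X$ is of Fano type over $Z$, and $-(K_X+B)$ is nef over $Z$.
\end{itemize}

\begin{conj}[Shokurov]\label{conj:comp}
Given $d$, $\epsilon>0$ and a finite set $\mathfrak R\subset[0,1]\cap\Q$, there is a natural number $n$ with the following property. If $(X,B)\to Z$ is a $(d,\epsilon)$-fibration and $B$ has coefficients in $\mathfrak R$, then over a neighbourhood of any closed point of $Z$ there is $\Lambda\geq B$ with $(X,\Lambda)$ klt and $n(K_X+\Lambda)\sim 0$.
\end{conj}

The next two conjectures concern divisors through a given point.

\begin{conj}[Birkar--Shokurov]\label{conj:rel}
Given $d$ and $\epsilon>0$, there is $t>0$ with the following property. If $f:(X,B)\to Z$ is a $(d,\epsilon)$-fibration with $\dim Z>0$, then near any closed point $z\in Z$ there is an effective Cartier divisor $H$ through $z$ with $(X,B+tf^*H)$ lc over a neighbourhood of $z$.
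\end{conj}

\begin{conj}[Birkar--Shokurov]\label{conj:loc}
Given $s\geq 1$ and $\epsilon>0$, there is $t>0$ with the following property. If $(Z,\Delta)$ is an $\epsilon$-lc pair of dimension $s$, then near any closed point $z\in Z$ there is an effective Cartier divisor $H$ through $z$ with $(Z,\Delta+tH)$ lc near $z$.
\end{conj}

\begin{rem}
Over a point, Conjecture \ref{conj:comp} follows from the boundedness of Fano varieties \cite{Bi21}. The case of curves is due to Birkar \cite{Bi23} and that of surfaces to Chen \cite{Ch24}. Two recent preprints \cite{OA26a,OA26b} give proofs of the conjectures in all dimensions. Both treat the birational case with $B=0$ and then invoke Theorem \ref{thm:main} below, so they do not replace its proof. We do not use them.
\end{rem}

\noindent\textbf{Equivalence of the conjectures.} Our main purpose is to give a simpler proof of the following theorem.

\begin{thm}[{Chen \cite[Theorem 1.6]{Ch24}}]\label{thm:main}
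Fix a natural number $\ell$. The following statements, each restricted to $\dim Z\leq\ell$, are equivalent:
\begin{enumerate}
\item Conjecture \ref{conj:comp};
\item Conjecture \ref{conj:comp} for birational $X\to Z$ and $B=0$;
\item Conjecture \ref{conj:rel};
\item Conjecture \ref{conj:rel} for birational $X\to Z$ and $B=0$;
\item Conjecture \ref{conj:loc}.
\end{enumerate}
\end{thm}

Most of Chen's proof is spent on (3) $\Rightarrow$ (1). He compactifies the fibration, reworks the global complement theorems of \cite{Bi21,Bi22}, and lifts complements from hyperplane sections by a vanishing theorem. We avoid all of these steps by observing that (3) holds at non-closed points too. Given a divisor $E$ over $X$, we work at the generic point of its image in $Z$ and find a complement for which $E$ has positive log discrepancy. A general complement is then klt. The device of subtracting a pullback from an lc complement is taken from \cite{Bi22,Ch24}. The other three implications were already short, and for them we follow Chen with minor simplifications.

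Like Chen, we use Birkar's theorem \cite[Theorem 1.1]{Bi23} on the singularities of the base. Its original proof is long and passes through bounded toroidalisation. Appendix \ref{app} proves it using Newton polygons and Dirichlet approximation; a reader willing to quote the theorem can skip the appendix. With the appendix, the only deep inputs are the minimal model program, the canonical bundle formula, and the boundedness of lc complements and of Fano varieties.

\medskip

\noindent\textbf{The surface case.} Write $\mld(Z\ni z,\Delta)$ for the infimum of the log discrepancies of the divisors with centre $z$. The next result is \cite[Theorem 1.7]{Ch24}, with $9$ in place of $24$.

\begin{thm}\label{thm:surface}
Let $z$ be a closed point of a surface pair $(Z,\Delta)$, and suppose that $\mld(Z\ni z,\Delta)\geq\epsilon$, where $0<\epsilon\leq 1$. Then near $z$ there is an effective Cartier divisor $H$ through $z$ such that $(Z,\Delta+\frac{\epsilon^2}{9}H)$ is lc near $z$.
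\end{thm}

\begin{cor}[{\cite[Corollary 1.8]{Ch24}}]\label{cor:dim2}
All three conjectures are true for $\dim Z\leq 2$.
\end{cor}

We start from the fundamental cycle, as Chen does. We need neither his estimate on smooth surfaces \cite[Theorem 1.9]{Ch22} nor the list of quotient singularities. The results of \cite{Ch24} on toric and exceptional singularities are not treated here.

\section{Preliminaries}

Our terminology is that of \cite{KM98,BCHM}. We write $a(E,X,B)$ for the log discrepancy of a prime divisor $E$ over $X$, and $\mu_E$ for the order along $E$ of an $\R$-Cartier divisor or an ideal. If $W\to X$ is a resolution, $K_W+B_W$ is the pullback of $K_X+B$.

\subsection{General members and thresholds}
For a linear system $V$, put $\mu_EV=\min_{G\in V}\mu_EG$.

\begin{lem}\label{lem:bertini}
Let $(X,B)$ be a pair, and let $G$ be a general member of a finite-dimensional linear system $V$ of $\Q$-Cartier Weil divisors. Let $t,\delta\geq 0$.
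\begin{enumerate}
\item If $t\leq 1-\delta$ and $a(E,X,B)-t\mu_EV\geq\delta$ for all $E$, then $(X,B+tG)$ is $\delta$-lc.
\item If $t<1$ and $a(E,X,B)-t\mu_EV>0$ for all $E$, then $(X,B+tG)$ is klt.
\end{enumerate}
\end{lem}

\begin{proof}
On a log resolution $W$ of $(X,B)$ and $V$, the pullback of $G$ is $F+G'$, where $F$ is fixed and $G'$ is general in a free system. By Bertini's theorem $B_W+tF+tG'$ has simple normal crossing (snc) support. Its coefficients are at most $1-\delta$ in (1) and less than $1$ in (2).
\end{proof}

Let $f:X\to Z$ be a contraction and $\eta\in Z$ a point, closed or not. A prime divisor over $X$ \emph{lies over} $\eta$ if its generic point maps to $\eta$. If $\eta$ is not the generic point of $Z$, let $\m_\eta$ be the ideal of its closure and put
\[
\lct_\eta(X,B)=\inf_{E\text{ over }\eta}\frac{a(E,X,B)}{\mu_E\m_\eta}.
\]

\begin{lem}\label{lem:lct}
Let $(X,B)$ be lc and $0<t\leq 1$. Then $\lct_\eta(X,B)\geq t$ if and only if, after shrinking $Z$ around $\eta$, there is an effective principal divisor $H$ through $\eta$ with $(X,B+tf^*H)$ lc.
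\end{lem}

\begin{proof}
If $H$ exists, use $\mu_Ef^*H\geq\mu_E\m_\eta$. Conversely, take a log resolution $W$ with $\m_\eta\OO_W=\OO_W(-F)$. Shrink $Z$ so that it is affine and every component of $F$ lies over $\eta$. Then the snc divisor $B_W+tF$ has coefficients at most $1$. So Lemma \ref{lem:bertini}(1), with $\delta=0$, applies to the system spanned by generators of $\m_\eta$.
\end{proof}

Thus Conjectures \ref{conj:rel} and \ref{conj:loc} assert positive lower bounds for $\lct_z(X,B)$ and $\lct_z(Z,\Delta)$. We use them in this form.

\subsection{Fano type fibrations}
Recall that $X$ is of Fano type over $Z$ if some klt pair $(X,C)$ has $-(K_X+C)$ ample over $Z$. Equivalently, some klt pair $(X,C)$ has $C$ big over $Z$ and $K_X+C\sim_\R0/Z$. Relatively nef divisors are then relatively semi-ample. If $X$ is also $\Q$-factorial, every divisor has a terminating MMP over $Z$, whose output is again of Fano type; see \cite{BCHM} and \cite[Section 2]{PS09}.

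\begin{lem}\label{lem:mmp}
Let $Y$ be $\Q$-factorial, of dimension at most $d$ and of Fano type over $Z$. Let $(Y,\Gamma)$ be $\delta$-lc, where $\delta\geq0$, with $K_Y+\Gamma\sim_\R0/Z$, and let $0\leq B\leq\Gamma$. Then there is a birational contraction $Y\dashrightarrow Y'$ over $Z$ such that, with primes denoting pushforwards, $(Y',B')\to Z$ is a $(d,\delta)$-fibration and
\[
a(E,Y,\Gamma)=a(E,Y',\Gamma')\leq a(E,Y',B')\leq a(E,Y,B)\quad\text{for all }E.
\]
\end{lem}

\begin{proof}
Run an MMP over $Z$ on $-(K_Y+B)\sim_\R\Gamma-B\geq 0$. It ends with $-(K_{Y'}+B')$ nef over $Z$. The three relations follow, in order, from $K_Y+\Gamma\sim_\R0/Z$, from $B'\leq\Gamma'$, and from the negativity lemma.
\end{proof}

\begin{lem}\label{lem:extract}
Let $(Z,\Delta)$ be an affine $\epsilon$-lc pair of dimension at least $2$, let $z$ be a closed point, and let $0\leq\delta<\epsilon$. Then
\[
c=\min_{E\text{ over }z}\frac{a(E,Z,\Delta)-\delta}{\mu_E\m_z}
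\]
is attained by some divisor $T$. If $c\leq 1-\delta$, there is a birational contraction $Y\to Z$ whose only exceptional divisor is $T$, with $Y$ $\Q$-factorial and of Fano type over $Z$. Moreover, there is a $\delta$-lc pair $(Y,\Gamma)$ with $K_Y+\Gamma\sim_\R0/Z$ and $\Gamma\geq\widetilde\Delta+(1-\delta)T$, where $\widetilde\Delta$ is the strict transform of $\Delta$.
\end{lem}

\begin{proof}
The minimum is computed on a log resolution of $(Z,\Delta)$ and $\m_z$. By Lemma \ref{lem:bertini}(1) there is a Cartier divisor $H\geq0$ through $z$ with $(Z,\Delta+cH)$ $\delta$-lc. Necessarily $a(T,Z,\Delta+cH)=\delta$. For $c'$ slightly less than $c$, the pair $(Z,\Delta+c'H)$ is klt and $a(T,Z,\Delta+c'H)<1$. So $Y$ exists by \cite[Corollary 1.4.3]{BCHM}, and the pullback of this klt pair shows that $Y$ is of Fano type over $Z$. Let $K_Y+\Gamma$ be the pullback of $K_Z+\Delta+cH$.
\end{proof}

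\subsection{Boundedness theorems}

\begin{thm}[{\cite[Theorem 1.8]{Bi19}}]\label{thm:lc}
Given $d$ and $p$, there is $n$ with the following property. If $(X,B)\to Z$ is a $(d,0)$-fibration with $\dim Z>0$ and $pB$ integral, then over a neighbourhood of any point of $Z$ there is $\Lambda\geq B$ with $(X,\Lambda)$ lc and $n(K_X+\Lambda)\sim0$.
\end{thm}

\begin{thm}[\cite{Bi21}]\label{thm:bab}
Given $d$, $p$ and $\epsilon>0$, there are $n,r$ with the following property. If $(F,B)$ is a $(d,\epsilon)$-fibration over a point and $pB$ is integral, then $-n(K_F+B)$ is Cartier and base point free, of volume at most $r$.
\end{thm}

This is a standard form of \cite[Theorem 1.1]{Bi21}, which says that the varieties underlying $\epsilon$-lc weak log Fano pairs of fixed dimension are bounded. To deduce it, pass to a small $\Q$-factorialisation and average $B$ with a klt weak log Fano boundary. This shows that $F$ is bounded. So is $(F,\Supp B)$, because $B$ has degree at most that of $-K_F$. Hence $K_F+B$ has bounded Cartier index \cite[Lemma 2.24]{Bi19}, and effective base point freeness \cite[Theorem 1.1]{Ko93} gives $n$. Since $\overline{\C(Z)}\cong\C$ as fields, the theorem applies to geometric generic fibres, and its conclusion descends to generic fibres.

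\subsection{Canonical bundle formula}\label{ss:cbf}
Let $(X,B)\to Z$ be a $(d,\epsilon)$-fibration with $\epsilon>0$, $\dim Z>0$, $B$ rational and $K_X+B\sim_\Q0/Z$. If a prime divisor $E$ over $X$ does not dominate $Z$, then $\ord_E$ restricts on $\C(Z)$ to $m_E\ord_D$, for a natural number $m_E$ and a prime divisor $D$ over $Z$. For fixed $D$ put
\[
t_D=\min_E\frac{a(E,X,B)}{m_E},
\]
where $E$ runs over the divisors restricting to $D$. This is the lc threshold of the pullback of $D$ over the generic point of $D$.

\begin{thm}[{\cite[Theorem 0.2]{Am04}}]\label{thm:ambro}
There is a resolution $Z'\to Z$ such that, for the $\Q$-divisor $B'=\sum_{D\subset Z'}(1-t_D)D$, the divisor $-(K_{Z'}+B')$ is nef over $Z$ and $a(D,Z',B')=t_D$ for every $D$ over $Z$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Bi23}; see Appendix \ref{app}}]\label{thm:base}
There is $\delta>0$, depending only on $d$ and $\epsilon$, such that $t_D\geq\delta$ for every $D$ over $Z$.
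\end{thm}

\section{Proof of (5) $\Rightarrow$ (3) in Theorem \ref{thm:main}}

We transfer the problem to the base.

\begin{prop}\label{prop:53}
Conjecture \ref{conj:loc} for $\dim Z\leq\ell$ implies Conjecture \ref{conj:rel} for $\dim Z\leq\ell$.
\end{prop}

\begin{proof}
Let $(X,B)\to Z$ be a $(d,\epsilon)$-fibration with $Z$ affine. By semi-ampleness there is $\Gamma\geq B$ with $(X,\Gamma)$ $\frac\epsilon2$-lc and $K_X+\Gamma=\sum c_j\Div(\phi_j)$ for some real $c_j$. This is a rational system of linear equations in the $c_j$ and the coefficients of $\Gamma$. So $\Gamma$ is a convex combination of nearby rational boundaries $\Gamma_i$ with $(X,\Gamma_i)$ $\frac\epsilon4$-lc and $K_X+\Gamma_i\sim_\Q0$. As $\lct_z(X,B)\geq\min_i\lct_z(X,\Gamma_i)$, we may assume that $B$ is rational and $K_X+B\sim_\Q0$.

Take $Z'$, $B'$ and $\delta$ from Theorems \ref{thm:ambro} and \ref{thm:base}. Since $Z'\to Z$ is birational, $-(K_{Z'}+B')$ is nef and big over $Z$. By Kodaira's lemma there is $G\geq0$ such that $K_{Z'}+B'+G\sim_\Q0$ and the sub-pair $(Z',B'+G)$ is $\frac\delta2$-lc. The pushforward $\Delta$ of $B'+G$ is effective, because $t_D\leq1$ for divisors $D$ on $Z$. Hence $(Z,\Delta)$ is a pair with
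\[
\delta/2\leq a(D,Z,\Delta)\leq t_D\quad\text{for all }D.
\]
By hypothesis $\lct_z(Z,\Delta)\geq t$ for some $t>0$ depending only on $d,\epsilon$. If $E$ lies over $z$ and restricts to $D$, then
\[
a(E,X,B)\geq m_E\,t_D\geq m_E\,t\,\mu_D\m_z=t\,\mu_E\m_z.\qedhere
\]
\end{proof}

\section{Proof of (3) $\Rightarrow$ (1) in Theorem \ref{thm:main}}

We first extend the threshold bound to non-closed points.

\begin{lem}\label{lem:points}
Suppose that $\lct_z(X,B)\geq t$ for all $(d,\epsilon)$-fibrations with $0<\dim Z\leq\ell$ and all closed points $z\in Z$. Then, for the same fibrations, $\lct_\eta(X,B)\geq t$ at every non-generic point $\eta\in Z$.
\end{lem}

\begin{proof}
We use induction on the dimension of $S=\overline{\{\eta\}}$. Assume $\dim S>0$, so that $\dim Z\geq2$. Let $E$ lie over $\eta$, and let $W$ be a log resolution containing $E$. Let $Z'$ be a general hyperplane section of $Z$, let $X'$ and $W'$ be its preimages, and put $B'=B|_{X'}$.

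By Bertini's theorem $X'\to Z'$ is a contraction of normal varieties, and $W'$ is smooth and transverse to the strata of $E\cup\Supp B_W$. By adjunction $K_{X'}+B'$ pulls back to $K_{W'}+B_W|_{W'}$ and is numerically equivalent to $(K_X+B)|_{X'}$ over $Z'$. The same applies to a klt log Fano boundary on $X$. So $(X',B')\to Z'$ is a $(d,\epsilon)$-fibration.

The scheme $S\cap Z'$ is non-empty and reduced. Choose a generic point $\eta'$ of it and a component $E'$ of $E\cap W'$ lying over $\eta'$. Then $\m_\eta$ generates the maximal ideal of $\OO_{Z',\eta'}$, so by induction
\[
a(E,X,B)=a(E',X',B')\geq t\,\mu_{E'}\m_{\eta'}\geq t\,\mu_E\m_\eta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:31}
Conjecture \ref{conj:rel} for $\dim Z\leq\ell$ implies Conjecture \ref{conj:comp} for $\dim Z\leq\ell$.
\end{prop}

\begin{proof}
Choose natural numbers $p,e$ such that $p\mathfrak R\subset\Z$ and Lemma \ref{lem:points} applies with $t=1/e$. Let $n\geq2$ be divisible by $pe$, by the index in Theorem \ref{thm:lc} for $(d,pe)$, and by the index in Theorem \ref{thm:bab} for $(d,p,\epsilon)$.

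We may assume that $Z$ is affine. Let $V$ be the linear system spanned by finitely many generators of the $\OO(Z)$-module $H^0(X,-n(K_X+B))$. It is non-empty and free on the generic fibre by Theorem \ref{thm:bab}. We claim that
\begin{equation}\label{eq:claim}
a(E,X,B)>\tfrac1n\mu_EV\quad\text{for every prime divisor $E$ over $X$.}
\end{equation}
Granting this, take a general $G\in V$. Then $(X,B+\frac1nG)$ is klt by Lemma \ref{lem:bertini}(2), and $n(K_X+B+\frac1nG)\sim0$, as required.

If $E$ dominates $Z$, then $\mu_EV=0$ and \eqref{eq:claim} holds. Otherwise $E$ lies over a non-generic point $\eta$. By Lemmas \ref{lem:points} and \ref{lem:lct}, near $\eta$ there is an effective principal divisor $H$ through $\eta$ with $(X,B+\frac1ef^*H)$ lc. Over a neighbourhood of $\eta$, Theorem \ref{thm:lc} gives $\Lambda\geq B+\frac1ef^*H$ with $(X,\Lambda)$ lc and $n(K_X+\Lambda)\sim0$. There
\[
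G_\eta=n\left(\Lambda-B-\tfrac1ef^*H\right)
\]
is the divisor of a section of $-n(K_X+B)$. This section is an $\OO_{Z,\eta}$-linear combination of our generators, so $\mu_EG_\eta\geq\mu_EV$. Therefore
\[
a(E,X,B)-\tfrac1n\mu_EV\geq a(E,X,B+\tfrac1nG_\eta)=a(E,X,\Lambda)+\tfrac1e\mu_Ef^*H>0.\qedhere
\]
\end{proof}

\section{Proof of (2) $\Rightarrow$ (4) in Theorem \ref{thm:main}}

Statements (4) and (5) are trivial when $Z$ is a curve. In this section and the next we therefore take $Z$ affine, with $2\leq\dim Z\leq\ell$.

\begin{prop}\label{prop:24}
In Theorem \ref{thm:main}, statement {\rm(2)} implies statement {\rm(4)}.
\end{prop}

\begin{proof}
Let $(X,0)\to Z$ be a birational $(d,\epsilon)$-fibration. Shrink $Z$ around $z$ and push forward the klt complement given by (2). We get a klt pair $(Z,\Delta)$ with $n(K_Z+\Delta)\sim0$, where $n$ depends only on $d,\epsilon$. This pair is $\frac1n$-lc, and $\lct_z(X,0)\geq\lct_z(Z,\Delta)$. So it is enough to bound $\lct_z(Z,\Delta)$, which we may assume is at most $1$.

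Apply Lemma \ref{lem:extract} with $\delta=0$, then Lemma \ref{lem:mmp} with $B=\widetilde\Delta+T$, and then Theorem \ref{thm:lc}. Pushing the resulting complement to $Z$ gives, near $z$, an lc pair $(Z,\Omega)$ with
\[
\Omega\geq\Delta,\qquad a(T,Z,\Omega)=0,\qquad m(K_Z+\Omega)\sim0,
\]
where $m$ is a multiple of $n$ depending only on $d,n$. The divisor $H=m(\Omega-\Delta)$ is effective and Cartier. It passes through $z$, since $a(T,Z,\Delta)>0$. Hence $\lct_z(Z,\Delta)\geq1/m$.
\end{proof}

\section{Proof of (4) $\Rightarrow$ (5) in Theorem \ref{thm:main}}

\begin{prop}\label{prop:45}
In Theorem \ref{thm:main}, statement {\rm(4)} implies statement {\rm(5)}.
\end{prop}

\begin{proof}
Let $(Z,\Delta)$ be $\epsilon$-lc of dimension $s$. Take $c$ and $T$ from Lemma \ref{lem:extract} with $\delta=\epsilon/2$. As $\lct_z(Z,\Delta)\geq c$, we may assume $c\leq1/2$. Lemmas \ref{lem:extract} and \ref{lem:mmp}, with $B=0$, then give a birational $(s,\frac\epsilon2)$-fibration $(Y',0)\to Z$ with $a(T,Y',0)\leq1$. By (4) we have $u\,\mu_T\m_z\leq1$ for some $u>0$ depending only on $s,\epsilon$. Thus
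\[
c=\frac{a(T,Z,\Delta)-\epsilon/2}{\mu_T\m_z}\geq\frac{u\epsilon}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (2) is a special case of (1). Propositions \ref{prop:24}, \ref{prop:45}, \ref{prop:53} and \ref{prop:31} give $(2)\Rightarrow(4)\Rightarrow(5)\Rightarrow(3)\Rightarrow(1)$.
\end{proof}

\section{The surface case}

Let $(Z,\Delta)$ and $z$ be as in Theorem \ref{thm:surface}. Let $W\to Z$ be the minimal resolution if $z$ is singular, and the blow-up of $z$ otherwise. Near the fibre over $z$ write $\Delta_W=\Delta'+\sum d_iE_i$, where $\Delta'$ is the strict transform of $\Delta$ and the $E_i$ are the curves over $z$. Then $d_i<1$. Let $M=\sum m_iE_i$ be the fundamental cycle, that is, the least non-zero effective integral cycle with $M\cdot E_i\leq0$ for all $i$. Every $m_i$ is at least $1$.

\begin{lem}\label{lem:cycle}
The divisor $\sum E_i$ is snc and $\m_z\OO_W=\OO_W(-M)$. Moreover, $\Delta'\cdot M<2$, and $m_i\leq6$ for all $i$.
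\end{lem}

\begin{proof}
From $(K_W+\Delta_W)\cdot M=0$ and the genus formula we get
\[
0\leq\Delta'\cdot M=2-2p_a(M)+\sum(m_i-d_i)\,E_i\cdot M<2-2p_a(M).
\]
By \cite[Theorem 3]{Ar66}, $p_a(M)\geq0$, with equality exactly for rational singularities. So $z$ is rational and $\Delta'\cdot M<2$. For a rational singularity, $\m_z\OO_W=\OO_W(-M)$ \cite[Theorem 4]{Ar66}, and $\sum E_i$ is an snc union of smooth rational curves \cite[Lemma 1.3]{Br68}.

If $z$ is smooth, then $M=E_1$ and we are done. Otherwise we use Vinberg's argument with subadditive functions, cf.\ \cite{HPR80}. We have $w_i=-E_i^2\geq2$, and $d_i\geq0$ by the negativity lemma. Let $G$ be the adjacency matrix of the dual graph and $\mathbf d=(d_i)$. The equations $(K_W+\Delta_W)\cdot E_i=0$ give
\[
(G\mathbf d)_i\leq 2d_i-(w_i-2)(1-d_i).
\]
The largest eigenvalue $\lambda$ of $G$ has a positive eigenvector $\mathbf v$, by the Perron--Frobenius theorem. If some $w_i>2$, then $\lambda\,\mathbf v\cdot\mathbf d<2\,\mathbf v\cdot\mathbf d$, so $\lambda<2$. If all $w_i=2$, then $G-2I$ is the intersection matrix, which is negative definite, and again $\lambda<2$. Hence the graph is a Dynkin diagram of type $A$, $D$ or $E$. The coefficient vector $\mathbf h$ of its highest root satisfies $1\leq h_i\leq6$ and $G\mathbf h\leq2\mathbf h$. Thus $(\sum h_jE_j)\cdot E_i\leq0$ for all $i$, and $m_i\leq h_i$ by the minimality of $M$.
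\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Put $t=\epsilon^2/9$ and $N=6/\epsilon$. The pair $(Z,\Delta)$ is lc near $z$, as its minimal log discrepancy is non-negative. If the theorem fails, Lemma \ref{lem:lct} gives a divisor $T$ over $z$ with $a(T,Z,\Delta)<t\,\mu_T\m_z$. In particular $\mu_T\m_z>\epsilon/t>N$.

The coefficients of $M$ are at most $6\leq N$. Blow up the centre of $T$ repeatedly, replacing $M$ by its pullback and $\Delta'$ by its strict transform, for as long as the coefficients of $M$ stay at most $N$. This does not change $\Delta'\cdot M$. The process stops before $T$ appears, and $T$ would appear after finitely many steps \cite[Lemma 2.45]{KM98}. On the last surface, still called $W$, the centre of $T$ is therefore a point $x$ at which $M$ has multiplicity greater than $N$. So $x$ is the intersection of two components $E_1,E_2$ of $M$, with
\[
m_1,m_2\leq N<m_1+m_2.
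\]

The sub-pair $(W,\Delta_W+tM)$ is not lc at $x$. In it, $E_1$ and $E_2$ have coefficients at most $1-\epsilon+tN=1-\frac\epsilon3$. Hence $(W,E_1+(1-\frac\epsilon3)E_2+\Delta')$ is not lc at $x$. Inversion of adjunction on $E_1$ \cite[Theorem 5.50]{KM98} gives $(1-\frac\epsilon3)+(\Delta'\cdot E_1)_x\geq1$. So $\Delta'\cdot E_1\geq\epsilon/3$, and by symmetry $\Delta'\cdot E_2\geq\epsilon/3$. We reach the contradiction
\[
2>\Delta'\cdot M\geq(m_1+m_2)\frac\epsilon3>\frac{N\epsilon}3=2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim2}]
Conjecture \ref{conj:loc} holds on curves with $t=\epsilon$, and on surfaces by Theorem \ref{thm:surface}. Apply Theorem \ref{thm:main} with $\ell=2$.
\end{proof}

\appendix

\section{Singularities on the base of a Fano type fibration}\label{app}

We prove Theorem \ref{thm:base}. A divisor computing $t_D$ is an lc place of a bounded complement. We deduce that it is monomial in coordinates of bounded degree, and then approximate its weights by fractions with bounded denominator.

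The passage to a complement in Step 1 is Birkar's idea \cite{Bi23}, and the model used there also appears in \cite{OA26b}. The function $A_\theta$ below is a version of the weight function of \cite{MN15}. Diophantine approximation of valuations is a familiar tool, see \cite{LX18}. Coordinates with independent initial forms, and uniform bounds on the variation of discrepancies, also occur in \cite{OA26a,OA26b}.

\subsection{Valuations}
A \emph{valuation} of a function field over $\C$ will mean $v=q\ord_E$ with $q\in\Q_{>0}$. This class is stable under non-trivial restriction and under extension to finite field extensions. For a non-zero rational top form $\theta$, put $A_\theta(v)=q(1+\ord_E\theta)$. Then $A_{\phi\theta}(v)=A_\theta(v)+v(\phi)$. By the ramification formula, $A_\theta(v)$ is unchanged when $v$ is extended to a finite field extension.

Call $y\neq0$ \emph{free} over a subfield $K'$ if $v(\sum c_iy^i)=\min v(c_iy^i)$ whenever all $c_i\in K'$. Such a $y$ is transcendental over $K'$ and free over every smaller field.

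\begin{lem}\label{lem:free}
Let $y$ be transcendental over $K'$, and let $v$ be a valuation of $K'(y)$ with non-trivial restriction $v'$ to $K'$.
\begin{enumerate}
\item If $y$ is free over $K'$, so is every non-zero $P\in yK'[y]$.
\item For a top form $\omega\neq0$ of $K'$ we have $A_{\omega\wedge dy/y}(v)\geq A_\omega(v')$, with equality if and only if $y$ is free over $K'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The initial form of $P$ has positive degree in $y$. So the initial forms of the terms $c_iP^i$ have distinct degrees and cannot cancel.

(2) Multiplying $\omega$ by a function, we may choose a smooth variety $U$ with function field $K'$ on which $\Div\omega=-D'$, where $D'$ is the smooth divisor defining $v'$. Then $A_\omega(v')=0$. The left side is the log discrepancy of $v$ for the reduced snc pair $(U\times\PP^1,\,D'\times\PP^1+U\times\{0,\infty\})$. It is non-negative, and it vanishes exactly when $v$ is monomial along a stratum, that is, when $y$ is free.
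\end{proof}

\subsection{Proof of Theorem \ref{thm:base}}
Fix $D$, and put $K=\C(Z)$, $L=\C(X)$ and $k=\dim X-\dim Z$. If $k=0$, then $t_D\geq\epsilon$. So assume $k>0$. We may also assume that $X$ is $\Q$-factorial. ``Bounded'' means bounded in terms of $d$ and $\epsilon$.

\medskip
\emph{Step 1. A bounded complement.}
Take a resolution $Z'\to Z$ containing $D$, and a log resolution $W\to X$ with a morphism $g:W\to Z'$, such that $B_W$, $g^*D$ and the exceptional divisor have snc union. Replace $Z'$ by a small affine neighbourhood of the generic point of $D$, which we shrink further as needed. Then all vertical components of $B_W$ and $g^*D$ dominate $D$, and there is a top form $\omega$ on $Z'$ with $\Div\omega=-D$. The divisor $\Gamma_W=B_W+t_Dg^*D$ satisfies $K_W+\Gamma_W\sim_\Q0$. Its coefficients are at most $1$, with equality at some component $T$ of $g^*D$.

Take a small rational $\tau>0$. Let $R\geq0$ be the negative part of $\Gamma_W-\tau g^*D$, plus $\tau$ times the sum of the horizontal divisors exceptional over $X$. Put $\Theta=\Gamma_W-\tau g^*D+R$. Then $(W,\Theta)$ is klt, $K_W+\Theta\sim_\Q R$, and $T\not\subset\Supp R$. Also $\Theta$ is big over $Z'$, since $B$ is big over $Z$. By \cite{BCHM}, an MMP on $K_W+\Theta$ over $Z'$ ends with a model $Y$ on which $R_Y$ is semi-ample. The divisors it contracts lie in $\Supp R$, so $T$ survives.

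A function with poles only along $R$ is regular on the generic fibre of $X$, so it lies in $K$. It has no pole along $T$, so it is regular on $Z'$. Thus no multiple of $R$ or of $R_Y$ moves, and $R_Y=0$. It follows that $Y$ is of Fano type over $Z'$ and that the pushforward $\Gamma$ of $\Gamma_W$ is effective.

Apply Lemma \ref{lem:mmp} to $T\leq\Gamma$, call the output $(Y,\Gamma)$ again, and apply Theorem \ref{thm:lc}. We obtain lc pairs $(Y,\Gamma)$ and $(Y,\Lambda)$, both with $T$ as an lc place, such that $K_Y+\Gamma\sim_\Q0$ and $n_0(K_Y+\Lambda)\sim0$ with $n_0$ bounded. For every $E$ restricting to $D$,
\begin{equation}\label{eq:crepant}
\epsilon\leq a(E,X,B)=a(E,Y,\Gamma)+t_D\,m_E.
\end{equation}

The generic fibre $F$ of $Y\to Z'$ is $\epsilon$-lc and of Fano type, and $-K_F$ is nef because $T$ is vertical. By Theorem \ref{thm:bab}, $F$ has a big base point free Cartier divisor $H$ with $H^k$ bounded. Say that an element of $L$ has \emph{height at most $e$} if it is a quotient of two sections of $eH$. There is a transcendence basis of $L/K$ whose elements have height at most $1$. For any transcendence basis $y_1,\dots,y_k$, with heights at most $e_1,\dots,e_k$, B\'ezout's inequality gives
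\begin{equation}\label{eq:bezout}
[L:K(y_1,\dots,y_k)]\leq e_1\cdots e_k\,H^k.
\end{equation}

\medskip
\emph{Step 2. A formula for log discrepancies.}
Let $x=(x_1,\dots,x_k)$ be a transcendence basis, with $x_j=s_j/s_j'$ of height at most $e$. Put
\[
b=e^kH^k,\qquad\theta=\omega\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_k}{x_k}.
\]
Let $C$ be $\Gamma$ or $\Lambda$, and let $n(K_Y+C)\sim0$. Choose $\phi\in L$ with $\Div\phi=-n(\Div\theta+C)$ on $Y$. For a valuation $v=\ord_E/m_E$ of $L$ extending $\ord_D$, we have
\[
a(E,Y,C)/m_E=A_\theta(v)+v(\phi)/n.
\]
Since $C\geq0$, we have $\Div\phi\leq n\sum\Div(s_js_j')$ on $F$. So $\phi$ has height at most $2nke$.

Let $Q=\sum_{i=0}^lQ_i(x)S^i\in K[x,S]$ be the irreducible polynomial with $Q(x,\phi)=0$. The degree of $Q$ in any one variable, if positive, is the degree of $K(x,\phi)$ over the field generated by the other $k$ of the elements $x_1,\dots,x_k,\phi$. So \eqref{eq:bezout} gives
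\begin{equation}\label{eq:degree}
l\leq[L:K(x)]\leq b,\qquad\deg_{x_j}Q_i\leq2nkb.
\end{equation}
For a valuation $u$ of $K(x)$ extending $\ord_D$, let $\Psi_C(u)$ be the minimum of $a(E,Y,C)/m_E$ over its extensions $v=\ord_E/m_E$ to $L$. The least value of $v(\phi)$ is read off from the Newton polygon of $Q$, so
\begin{equation}\label{eq:psi}
\Psi_C(u)=A_\theta(u)+\frac1n\min_{i<l,\ Q_i\neq0}\frac{u(Q_i)-u(Q_l)}{l-i}.
\end{equation}
By Step 1, $\Psi_C\geq0$, and $\Psi_C$ vanishes at the restriction $u_0$ of $v_0=\ord_T/m_T$.

\medskip
\emph{Step 3. Making $v_0$ monomial.}
Take $C=\Lambda$ and $n=n_0$. Let $P$ be the product of $x_1$ and the non-zero $Q_i$. We claim that $P$ is free over $K(x_2,\dots,x_k)$ for $v_0$.

Let $K'$ be a splitting field of $P$, viewed as a polynomial in $x_1$ over $K(x_2,\dots,x_k)$. Extend $u_0$ to $K'(x_1)$. Choose a root $\alpha$ maximising $\rho=u_0(x_1-\alpha)$, and put $y=x_1-\alpha$. Define a second valuation of $K'(y)$ by
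\[
u_1\Big(\sum c_iy^i\Big)=\min_i\big(u_0(c_i)+i\rho\big).
\]
For every root $\beta$, the maximality of $\rho$ gives
\[
u_0(x_1-\beta)=\min\{\rho,u_0(\alpha-\beta)\}=u_1(x_1-\beta).
\]
Hence $u_0$ and $u_1$ agree on $K'$, on $y$, on $x_1$ and on each $Q_i$. Since $u_0$ minimises $\Psi_\Lambda$, formula \eqref{eq:psi} yields $A_\theta(u_0)\leq A_\theta(u_1)$. Now $\theta=\frac y{x_1}\,\omega'\wedge\frac{dy}y$ for a top form $\omega'$ of $K'$. By Lemma \ref{lem:free}(2), $y$ is therefore free over $K'$ for $u_0$, as it is for $u_1$. Lemma \ref{lem:free}(1) proves the claim.

So $(x_2,\dots,x_k,P)$ is again a transcendence basis. By \eqref{eq:degree}, its heights are bounded if $e$ is. Start with a basis of height at most $1$ and make this replacement $k$ times. We obtain a basis $x$ of bounded height in which each $x_j$ is free over $K(x_1,\dots,x_{j-1})$. For $r\in\Q^k$ define a valuation of $K(x)$ by
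\[
w_r\Big(\sum c_Ix^I\Big)=\min_I\big(\ord_D(c_I)+\langle I,r\rangle\big).
\]
Then $v_0$ restricts to $w_{r_0}$, where $r_0=(v_0(x_1),\dots,v_0(x_k))$.

\medskip
\emph{Step 4. Approximation.}
Apply Step 2 to this basis and to $C=\Gamma$. Now $b$ is bounded, although $n$ need not be. By Lemma \ref{lem:free}(2), $A_\theta(w_r)=0$ for all $r$. The factor $n$ in \eqref{eq:degree} cancels the factor $1/n$ in \eqref{eq:psi}, so $r\mapsto\Psi_\Gamma(w_r)$ is Lipschitz with constant $4k^2b$ for the maximum norm. It vanishes at $r_0$.

Put $N=\lceil8k^2b^2/\epsilon\rceil$. By Dirichlet's theorem there are an integer $1\leq q\leq N^k$ and $r\in\frac1q\Z^k$ with $\|r-r_0\|\leq\frac1{qN}$. Let $\ord_E/m_E$ be an extension of $w_r$ computing $\Psi_\Gamma(w_r)$. The values of $w_r$ lie in $\frac1q\Z$ and $[L:K(x)]\leq b$, so $m_E\leq qb$. By \eqref{eq:crepant},
\[
\epsilon\leq m_E\big(\Psi_\Gamma(w_r)+t_D\big)\leq\frac{4k^2b^2}N+bN^kt_D\leq\frac\epsilon2+bN^kt_D.
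\]
Thus $t_D\geq\epsilon/(2bN^k)$, where $b$ and $N$ are bounded. \qed

\end{document}
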